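\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}

\title[Simple groups are determined by their codegrees]{Every nonabelian finite simple group is determined by its character codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

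\begin{abstract}
The codegree of an irreducible character $\chi$ of a finite group $G$ is $|G:\ker\chi|/\chi(1)$. We prove that if $H$ is a nonabelian finite simple group and $G$ is a nontrivial finite group all of whose codegrees are codegrees of $H$, then $G\cong H$. This settles the codegree isomorphism conjecture (Problem 20.79 of the Kourovka Notebook) in the stronger form proposed by Hung and Moret\'o. We also prove, without the classification of finite simple groups, that a group with a nonabelian composition factor $S$ is quasisimple if and only if all its codegrees divide $|S|$.
\end{abstract}

\maketitle

\section{Introduction}

Groups are finite, except for algebraic groups, which are printed in boldface. For $\chi\in\Irr(G)$ put $\cod(\chi)=|G:\ker\chi|/\chi(1)$. Let $\cod(G)$ and $\cd(G)$ be the sets of codegrees and of degrees of the irreducible characters of $G$. For $V\trianglelefteq G$, let $\Irr(G|V)$ be the set of $\chi\in\Irr(G)$ with $V\not\le\ker\chi$. We write $n_p$ and $n_{p'}$ for the $p$-part and the $p'$-part of an integer $n$.

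The \emph{codegree isomorphism conjecture} asserts that if $H$ is a nonabelian simple group and $\cod(G)=\cod(H)$, then $G\cong H$. It is stated by Bahri, Akhlaghi and Khosravi \cite{BAK}, and it is Qian's Problem 20.79 in the Kourovka Notebook \cite{Kou}.

\subsection*{Previous results}
The conjecture was proved for $H=\PSL_2(q)$ in \cite{BAK}. Further families followed, including the sporadic and the alternating groups, treated by Dolorfino, Martin, Slonim, Sun and Yang \cite{D1,D2}. The strongest results known to us are the following.

Tong-Viet \cite{TV} proved the conjecture for all exceptional groups of Lie type and for $\PSL_n(q)$. Hung and Moret\'o \cite{HM1} proved that simple groups are determined by their codegrees \emph{counted with multiplicity}. In \cite[Conjecture A]{HM2} they conjectured that, for $G\ne1$, the inclusion $\cod(G)\subseteq\cod(H)$ already forces $G\cong H$. They proved this for the alternating and sporadic groups and for the types ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$, ${}^3D_4$, $F_4$, ${}^2E_6$, $A_{\le3}$, ${}^2A_{\le 6}$, $C_2$, $C_3$ and $B_3$. We shall use two of their theorems.

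\begin{theorem}[{\cite[Theorem B]{HM1}}]\label{HMsimple}
If $S$ and $H$ are finite simple groups and $\cod(S)\subseteq\cod(H)$, then $S\cong H$.
\end{theorem}

\begin{theorem}[{\cite[Theorem D]{HM2}}]\label{HMcover}
Let $G$ be a quasisimple group whose centre has prime order $r$, and let $S=G/Z(G)$. Suppose that $S$ is not $\mathrm{P}\Omega^{\pm}_{2n}(q)$ with $n\ge4$ and $q$ odd. Then $G$ has a faithful irreducible character $\chi$ with $\chi(1)/r\notin\cd(S)$.
\end{theorem}

These papers leave the conjecture open for the unitary, symplectic and orthogonal groups outside small rank. Two obstacles are isolated in \cite{HM2}. The first is to exclude extensions, possibly nonsplit, of a faithful irreducible module by $H$; the statement needed is posed there as Conjecture B. The second is the family omitted from Theorem~\ref{HMcover}.

\subsection*{New results}
We remove both obstacles and obtain the conjecture, in its stronger form, for every simple group.

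\begin{mainthm}\label{A}
Let $H$ be a nonabelian finite simple group and let $G$ be a nontrivial finite group. If $\cod(G)\subseteq\cod(H)$, then $G\cong H$. In particular, $H$ is determined among all finite groups by the set $\cod(H)$.
\end{mainthm}

The first obstacle is removed by an elementary result about arbitrary finite groups. It needs no information on modules or cohomology.

\begin{mainthm}\label{B}
Let $V$ be a nontrivial normal $p$-subgroup of a finite group $G$. Then there exists $\chi\in\Irr(G|V)$ with $\chi(1)_p<|C_G(V)|_p$.
\end{mainthm}

If $V$ is a faithful irreducible $G/V$-module, then $C_G(V)=V$ and $V$ is the unique minimal normal subgroup of $G$. Theorem~\ref{B} then gives a faithful $\chi\in\Irr(G)$ with $\chi(1)_p<|V|$. This proves \cite[Conjecture B]{HM2}, even without its hypothesis that $G/V$ is simple. Theorem~\ref{B} also leads to a characterization of quasisimple groups.

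\begin{mainthm}\label{C}
Let $S$ be a nonabelian composition factor of a finite group $G$, and let $e(G)$ be the least common multiple of the codegrees of $G$. Then $|S|$ divides $e(G)$, and $e(G)=|S|$ if and only if $G$ is quasisimple.
\end{mainthm}

The second obstacle is removed by the next result.

\begin{mainthm}\label{D}
Let $L=\Spin_{2n}^{\epsilon}(q)$, where $n\ge4$, $q$ is odd and $\epsilon=\pm$. There is an integer $D$ such that every $\nu\in\Irr(Z(L))$ lies under an irreducible character of $L$ of degree $D$, while $D/2\notin\cd(L)$.
\end{mainthm}

The proofs of Theorems \ref{B}, \ref{C} and \ref{D} do not use the classification of finite simple groups. Theorem~\ref{A} depends on it through Theorems \ref{HMsimple} and \ref{HMcover}.

We use three elementary facts without comment. Every codegree of $G$ divides $|G|$. A nonprincipal irreducible character has codegree greater than $1$. Finally, $\cod(G/K)\subseteq\cod(G)$ for $K\trianglelefteq G$.

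\section{Normal subgroups and chief factors}

\begin{lemma}\label{induce}
Let $V\trianglelefteq G$, let $P$ be a Sylow $p$-subgroup of $G$, and let $\theta\in\Irr(P|V\cap P)$. Then some $\chi\in\Irr(G|V)$ satisfies $\chi(1)_p\le\theta(1)$.
\end{lemma}

\begin{proof}
The degree $\theta^G(1)=|G:P|\theta(1)$ has $p$-part $\theta(1)$. Hence some irreducible constituent $\chi$ of $\theta^G$ has $\chi(1)_p\le\theta(1)$. By Frobenius reciprocity $\theta$ is a constituent of $\chi_P$, so $V\cap P\not\le\ker\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $P$ be a Sylow $p$-subgroup of $G$, so that $V\le P$, and put $C=C_P(V)$. Since $C_G(V)\trianglelefteq G$, we have $C\trianglelefteq P$ and $|C|=|C_G(V)|_p$. By Lemma~\ref{induce} it suffices to find $\theta\in\Irr(P|V)$ with $\theta(1)<|C|$. If $C=P$, any member of the nonempty set $\Irr(P|V)$ will do.

Suppose that $C<P$. Choose $x\in P\setminus C$ such that $xC$ is central in the nontrivial $p$-group $P/C$. The conjugacy class $\Omega$ of $x$ in $P$ is contained in the coset $xC$, so $|\Omega|\le|C|$. Let $\pi$ be the permutation character of $P$ acting on $\Omega$ by conjugation. As $x\notin C$, the subgroup $V$ acts nontrivially on $\Omega$. Hence $\pi$ has a constituent $\theta\in\Irr(P|V)$. The principal character is another constituent of $\pi$, so
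\[
\theta(1)\le|\Omega|-1<|C|. \qedhere
\]
\end{proof}

For nonabelian chief factors we use a known result of Berkovich (see \cite{IK}). We include its short proof.

\begin{lemma}\label{tate}
If $V\trianglelefteq G$ and $V$ has no normal $p$-complement, then $\Irr(G|V)$ contains a character of degree prime to $p$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. Tate's theorem \cite[Satz IV.4.7]{Hup} says that if $V\cap P\le\Phi(P)$, then $V$ has a normal $p$-complement. Thus $V\cap P\not\le P'$, and $\Irr(P|V\cap P)$ contains a linear character. Apply Lemma~\ref{induce}.
\end{proof}

\begin{proposition}\label{chief}
Let $V$ be a chief factor of $G$ and let $p$ be a prime dividing $|V|$.
\begin{enumerate}
\item[(i)] If $V$ is abelian, then $e(G)_p>|G:C_G(V)|_p$.
\item[(ii)] If $V$ is nonabelian, then $e(G)_p\ge|G:C_G(V)|_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
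Write $V=X/Y$, and let $K\trianglelefteq G$ be maximal subject to $K\cap X=Y$. Then $K$ centralizes $V$, and $XK/K$ is $G$-isomorphic to $V$. Every normal subgroup of $G$ properly containing $K$ contains $X$. Passing to $G/K$ does not change $|G:C_G(V)|$, and $e(G/K)$ divides $e(G)$. So we may assume that $V$ is the unique minimal normal subgroup of $G$.

Every $\chi\in\Irr(G|V)$ is now faithful, so $\cod(\chi)_p=|G|_p/\chi(1)_p$. Thus (i) follows from Theorem~\ref{B}. In case (ii), $V$ is perfect of order divisible by $p$, so it has no normal $p$-complement, and Lemma~\ref{tate} applies.
\end{proof}

\section{Proof of Theorem~\ref{C}}

Choose a chief factor $V\cong S^k$ of $G$ and put $N=C_G(V)$. The inner automorphisms of $V$ form a normal subgroup $M/N\cong S^k$ of $G/N$. By Proposition~\ref{chief}(ii), for every prime $p$ dividing $|S|$ we have
\begin{equation}\label{ineq}
e(G)_p\ \ge\ |G:N|_p=|G:M|_p\,(|S|_p)^k .
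\end{equation}
In particular, $|S|$ divides $e(G)$.

Suppose that $G$ is quasisimple, so that $G/Z(G)\cong S$. Let $\chi\in\Irr(G)$ be nonprincipal. Then $\ker\chi\le Z(G)$, and $Z(G)/\ker\chi$ is cyclic, say of order $z$. In a representation affording $\chi$, a generator of this cyclic group acts as a scalar of order $z$. This scalar matrix has determinant $1$ because $G$ is perfect. Hence $z$ divides $\chi(1)$, and so $|S|/\cod(\chi)=\chi(1)/z$ is an integer. Therefore $e(G)=|S|$.

Conversely, suppose that $e(G)=|S|$.

\smallskip
\emph{Step 1: $G/N\cong S$.} By \eqref{ineq}, $k=1$ and $|G:M|$ is coprime to $|S|$. Each codegree of $G/M$ divides both $|G:M|$ and $|S|$, and so equals $1$. Thus $G=M$.

\smallskip
\emph{Step 2: every proper normal subgroup of $G$ lies in $N$.} Otherwise $G$ has a maximal normal subgroup $K\ne N$. Then $G/(K\cap N)\cong S\times R$, where $R=G/K$ is simple, possibly abelian. Let $p$ be a prime dividing $|R|$.

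Every nontrivial group has a nonprincipal irreducible character of degree prime to $p$. This is clear if $p$ does not divide the group order, and otherwise it follows from writing the order as the sum of the squares of the degrees. Choose such characters $\alpha$ of $S$ and $\beta$ of $R$. Since $S$ is nonabelian simple, the only minimal normal subgroups of $S\times R$ are $S$ and $R$. So $\alpha\times\beta$ is faithful, and its codegree has $p$-part $|S|_p|R|_p>|S|_p$. This is a contradiction.

In particular $G$ is perfect, because $G'\not\le N$.

\smallskip
\emph{Step 3: every chief factor $U=X/Y$ of $G$ with $X\le N$ is central.} Suppose not. Then $C=C_G(U)$ lies in $N$ by Step 2. Let $p$ be a prime dividing $|U|$. If $U$ is abelian, Proposition~\ref{chief}(i) gives
\[
e(G)_p>|G:C|_p\ge|S|_p .
\]
If $U$ is nonabelian, then $XC/C\cong U$ is a subgroup of $N/C$, and Proposition~\ref{chief}(ii) gives
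\[
e(G)_p\ge|G:C|_p\ge|S|_p|U|_p>|S|_p .
\]
Both conclusions contradict $e(G)=|S|$.

\smallskip
By Step 3, $N$ lies in the hypercentre of $G$. The hypercentre of a perfect group equals its centre (Gr\"un's lemma). Hence $N=Z(G)$, and $G$ is quasisimple. \qed

\section{Even-dimensional spin groups}

In this section $q$ is a power of an odd prime $p$, $n\ge4$, and $\epsilon=\pm1$. Write $L=\Spin^\epsilon_{2n}(q)=\bG^F$, where $\bG$ is simply connected of type $D_n$ and $F$ is a Frobenius endomorphism. Let $\bG^*$ be the dual group, which is adjoint of type $D_n$. We denote its Frobenius endomorphism by $F$ as well, and put $L^*=(\bG^*)^F$. Then
\begin{equation}\label{order}
|L|=|L^*|=q^{n(n-1)}(q^n-\epsilon)\prod_{i=1}^{n-1}(q^{2i}-1).
\end{equation}
The centre $Z(L)=Z(\bG)^F$ has order $\gcd(4,q^n-\epsilon)$.

We shall take $D$ to be the degree of the Deligne--Lusztig characters of one maximal torus. The torus is chosen so that, by the standard device of a primitive prime divisor, we can control all semisimple centralizers that could give the degree $D/2$.

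\subsection{Standard facts}
Let $\Phi=\{\pm e_i\pm e_j: i\ne j\}\subset\mathbb{R}^n$ be the root system of type $D_n$. Its Weyl group $W$ consists of the signed permutations of $e_1,\dots,e_n$ with an even number of sign changes. Let $\bH$ be either $\bG$ or $\bG^*$.

\begin{enumerate}
\item[(F1)] Let $w$ be a signed permutation whose signs have product $\epsilon$. Then $\bH$ has an $F$-stable maximal torus $\bT$, with cocharacter lattice $Y\subset\mathbb{R}^n$ and root system $\Phi$, such that $F$ acts on $Y$ as $qw$. We have $|\bT^F|=|\det(qw-1)|$. See \cite[\S3.3]{Car}. The lattice $Y$ lies between the root and weight lattices of $D_n$, so $Y/\ell Y=\F_\ell^n$ for every odd prime $\ell$.

\item[(F2)] For $t\in\bT$, the group $C_{\bH}(t)^\circ$ is reductive, with maximal torus $\bT$ and root system $\{\alpha\in\Phi:\alpha(t)=1\}$. The group $C_\bH(t)$ is generated by $C_\bH(t)^\circ$ and representatives of the elements of $W$ that fix $t$ \cite[Theorems 3.5.3 and 3.5.4]{Car}. The quotient $C_\bH(t)/C_\bH(t)^\circ$ is abelian \cite[Proposition 14.20]{MT}.

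\item[(F3)] Let $\bT$ be an $F$-stable maximal torus of $\bG$. Suppose that $\theta\in\Irr(\bT^F)$ is fixed by no nonidentity element of $N_L(\bT)/\bT^F$. Then one of $\pm R_\bT^\bG(\theta)$ is an irreducible character of $L$. It has degree $|L|_{p'}/|\bT^F|$ and lies over the restriction of $\theta$ to $Z(L)$. See \cite[7.2.8, 7.3.5 and 7.5.1]{Car}.

\item[(F4)] (Lusztig's Jordan decomposition.) For each $\psi\in\Irr(L)$ there are a semisimple $t\in L^*$ and a character $\mu\in\Irr(C_{L^*}(t))$, lying over a unipotent character of $(C_{\bG^*}(t)^\circ)^F$, such that
\[
\psi(1)=|L^*:C_{L^*}(t)|_{p'}\,\mu(1).
\]
See \cite[Theorem 13.23 and Remark 13.24]{DM}.

\item[(F5)] Let $\bC$ be a connected reductive group in odd characteristic $p$, with Frobenius endomorphism $F$, all of whose simple components have type $A$ or $D$. Then the principal character is the only unipotent character of $\bC^F$ of degree prime to $p$. See \cite[Theorem 6.8]{Mal} together with \cite[Proposition 13.20]{DM}.
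\end{enumerate}

\begin{lemma}\label{semisimple}
If $\psi\in\Irr(L)$ has degree prime to $p$, then $\psi(1)=|L^*:C_{L^*}(t)|_{p'}$ for some semisimple $t\in L^*$.
\end{lemma}

\begin{proof}
Take $t$ and $\mu$ as in (F4), and put $\bC=C_{\bG^*}(t)^\circ$. A unipotent character of $\bC^F$ under $\mu$ has degree dividing $\mu(1)$, hence prime to $p$. Every irreducible subsystem of $\Phi$ has type $A$ or $D$, so this unipotent character is principal by (F5). Thus $\mu$ is a character of $C_{L^*}(t)/\bC^F$. This group is abelian by (F2), so $\mu(1)=1$.
\end{proof}

\subsection{The torus}
Define $k$, $\delta$, $m$ and $\tau$ by the following table.
\[
\begin{array}{c|l|c|c|c|c}
\text{case}& &k&\delta&m&\tau\\ \hline
\text{(a)}&\epsilon=-1 & n&-1&2n&q^n+1\\
\text{(b)}&\epsilon=+1,\ n\text{ odd}& n&+1&n&q^n-1\\
\text{(c)}&\epsilon=+1,\ n\text{ even}& n-1&-1&2n-2&(q^{n-1}+1)(q+1)
\end{array}
\]
Let $w$ be the signed permutation given by
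\[
we_i=e_{i+1}\quad(1\le i<k),\qquad we_k=\delta e_1,\qquad\text{and, in case (c),}\quad we_n=-e_n .
\]
Its signs have product $\epsilon$, and $|\det(qw-1)|=\tau$.

Since $q$ is odd and $m\ge5$, Zsigmondy's theorem \cite{Zs} gives a prime $\ell$ modulo which $q$ has multiplicative order $m$. This prime is odd, and in all three cases
\begin{equation}\label{cong}
q^k\equiv\delta\pmod\ell,\qquad q^j\not\equiv\pm1\pmod \ell\quad\text{for }0<j<k .
\end{equation}
In case (c) we also have $\ell\nmid q^n-1$, since $n<m$. It follows from \eqref{order} that
\begin{equation}\label{sylow}
|L|_\ell=|L^*|_\ell=(q^k-\delta)_\ell=\tau_\ell>1 .
\end{equation}

\begin{lemma}\label{torus}
Let $\bH\in\{\bG,\bG^*\}$. Let $\bT\le\bH$ be the torus attached to $w$ by (F1), and put $T=\bT^F$, so that $|T|=\tau$.
\begin{enumerate}
\item[(i)] The Sylow $\ell$-subgroup of $T$ is cyclic, and it is a Sylow $\ell$-subgroup of $\bH^F$.
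\item[(ii)] If $y\in T$ has order $\ell$, then no nonidentity element of $W$ fixes $y$, and $C_\bH(y)=\bT$.
\item[(iii)] Any involution in $N_{\bH^F}(\bT)/T$ acts on $\bT$ by inversion.
\item[(iv)] For each $\alpha\in\Phi$, the $2k$ roots $\pm w^j\alpha$ with $0\le j<k$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a primitive $\ell$th root of unity $\zeta\in\overline{\F}_p$. Evaluation of cocharacters at $\zeta$ identifies $Y/\ell Y=\F_\ell^n$ with $\{y\in\bT:y^\ell=1\}$. Under this identification $F$ acts as $qw$, and a root $\alpha$ takes the value $\zeta^{\langle\alpha,x\rangle}$ on a vector $x$.

The equation $qwx=x$ says that $x_{i+1}=qx_i$ for $i<k$, that $x_1=\delta qx_k$, and, in case (c), that $(q+1)x_n=0$. By \eqref{cong}, its solutions are exactly the multiples of
\[
v=\begin{cases}(1,q,\dots,q^{n-1})&\text{in cases (a) and (b),}\\
(1,q,\dots,q^{n-2},0)&\text{in case (c).}\end{cases}
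\]
So the abelian group $T$ has a unique subgroup of order $\ell$. Together with \eqref{sylow}, this proves (i).

By \eqref{cong}, we have $v_i\ne\pm v_j$ for $i\ne j$. Hence $\langle\alpha,v\rangle\ne0$ for all $\alpha\in\Phi$. Moreover, a signed permutation $u$ with $uv=\pm v$ must be diagonal.

If $u\in W$ and $uv=v$, then $u$ fixes $e_1,\dots,e_k$. Since $k\ge n-1$ and $u$ changes an even number of signs, $u=1$. Now (ii) follows from (F2).

An involution $u\in N_{\bH^F}(\bT)/T\le W$ normalizes $T$, so it preserves the line $\F_\ell v$. By (ii), $uv=-v$. Thus $ue_i=-e_i$ for $i\le k$. In case (c), $k$ is odd, so also $ue_n=-e_n$. Hence $u=-1$ in all cases, which is (iii).

Finally, $w^{-1}v=qv$, so $\langle \pm w^j\alpha,v\rangle=\pm q^j\langle\alpha,v\rangle$. For $0\le j<k$ these are $2k$ distinct elements of $\F_\ell$, by \eqref{cong}. This proves (iv).
\end{proof}

\begin{lemma}\label{nocent}
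No semisimple element $t\in L^*$ satisfies $|C_{L^*}(t)|_{p'}=2\tau$.
\end{lemma}

\begin{proof}
Suppose that $t$ does, and use the notation of Lemma~\ref{torus} with $\bH=\bG^*$. As $\ell$ divides $\tau$, the element $t$ commutes with some $y\in L^*$ of order $\ell$. By Lemma~\ref{torus}(i), after conjugating in $L^*$ we may assume that $y\in T$. Then $t\in T$ by Lemma~\ref{torus}(ii).

Let $\bC=C_{\bG^*}(t)^\circ$. It is $F$-stable, and its root system is $\Psi=\{\alpha\in\Phi:\alpha(t)=1\}$. Since $\alpha(t)=\alpha(F(t))=(w^{-1}\alpha)(t)^q$, the set $\Psi$ is $w$-invariant.

Suppose first that $\Psi\neq\varnothing$, and put $h=|\Psi|/2$. By Lemma~\ref{torus}(iv), $h\ge k\ge n-1$. Let $\bT_0$ be an $F$-stable maximal torus in an $F$-stable Borel subgroup of $\bC$. A Sylow $p$-subgroup of $\bC^F$ has order $q^h$, and the big cell of the Bruhat decomposition of $\bC^F$ has $q^{2h}|\bT_0^F|$ elements. Also $|\bT_0^F|\ge(q-1)^n$, since this order is a product of $n$ factors $|q-\xi|$ with $\xi$ a complex root of unity. As $q\ge3$ and $n\ge4$, we obtain
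\[
|\bC^F|_{p'}\ \ge\ q^h|\bT_0^F|\ \ge\ q^{n-1}(q-1)^n\ \ge\ 8(q-1)q^{n-1}\ >\ 4q^n\ >\ 2\tau .
\]
This is impossible, because $\bC^F\le C_{L^*}(t)$.

Therefore $\Psi=\varnothing$ and $\bC=\bT$. It follows that $T\le C_{L^*}(t)\le N_{L^*}(\bT)$. By hypothesis $C_{L^*}(t)/T$ has even order, so it contains an involution. This involution fixes $t$, and it inverts $t$ by Lemma~\ref{torus}(iii). Thus $t^2=1$. Since $\Psi=\varnothing$, we must have $\alpha(t)=-1$ for every $\alpha\in\Phi$. But $e_1-e_2$, $e_2-e_3$ and their sum $e_1-e_3$ are roots, and they cannot all take the value $-1$ on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Put $D=|L|_{p'}/\tau$, and use the notation of Lemma~\ref{torus} with $\bH=\bG$.

Let $\nu\in\Irr(Z(L))$. The group $Z(L)$ is a $2$-subgroup of the abelian group $T$, and $\ell$ is odd. So $\nu$ extends to some $\theta\in\Irr(T)$ whose restriction to the cyclic Sylow $\ell$-subgroup $Q$ of $T$ has order $\ell$. An automorphism $x\mapsto x^a$ of $Q$ fixes $\theta_Q$ only if $a\equiv1\pmod\ell$, and then it fixes the elements of order $\ell$ in $Q$. By Lemma~\ref{torus}(ii), no nonidentity element of $N_L(\bT)/T$ fixes $\theta$. Now (F3) gives an irreducible character of $L$ of degree $D$ lying over $\nu$.

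Suppose that $\psi\in\Irr(L)$ has degree $D/2$. This degree is prime to $p$. By Lemma~\ref{semisimple} and \eqref{order}, some semisimple $t\in L^*$ satisfies $|C_{L^*}(t)|_{p'}=2\tau$. This contradicts Lemma~\ref{nocent}.
\end{proof}

\section{Proof of Theorem~\ref{A}}

We first remove the exception from Theorem~\ref{HMcover}.

\begin{proposition}\label{cover}
Let $G$ be any quasisimple group whose centre has prime order $r$, and let $S=G/Z(G)$. Then $G$ has a faithful irreducible character $\chi$ with $\chi(1)/r\notin\cd(S)$. Consequently, $\cod(G)\not\subseteq\cod(S)$.
\end{proposition}

\begin{proof}
For the first assertion, by Theorem~\ref{HMcover} we may assume that $S=\mathrm{P}\Omega_{2n}^\epsilon(q)$ with $n\ge4$ and $q$ odd. The Schur multiplier of $S$ has order $\gcd(4,q^n-\epsilon)$ by \cite[Theorem 5.1.4]{KL}, so $L=\Spin_{2n}^\epsilon(q)$ is the universal covering group of $S$. Hence $r=2$ and $G\cong L/K$, where $K$ has index $2$ in $Z(L)$.

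Let $\nu\in\Irr(Z(L))$ have kernel $K$. By Theorem~\ref{D}, there is $\chi\in\Irr(L)$ over $\nu$ with $\chi(1)/2\notin\cd(L)$. In particular $\chi(1)/2\notin\cd(S)$. The kernel of $\chi$ is a proper normal subgroup of $L$, so it is central, and therefore it equals $K$. Thus $\chi$ is a faithful character of $G$.

For the second assertion, note that $\cod(\chi)=r|S|/\chi(1)>1$. The members of $\cod(S)$ other than $1$ have the form $|S|/d$ with $d\in\cd(S)$. So $\cod(\chi)\notin\cod(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $G\ne1$, it has a maximal normal subgroup $N$. We have $\cod(G/N)\subseteq\cod(G)\subseteq\cod(H)$, so $G/N\cong H$ by Theorem~\ref{HMsimple}. Every codegree of $G$ divides $|H|$. By Theorem~\ref{C}, $e(G)=|H|$ and $G$ is quasisimple, so $N=Z(G)$.

Suppose that $N\ne1$, and choose a subgroup $K$ of prime index in $N$. Then $G/K$ is quasisimple, its centre $N/K$ has prime order, and $\cod(G/K)\subseteq\cod(H)$. This contradicts Proposition~\ref{cover}. Hence $N=1$ and $G\cong H$.
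\end{proof}

\begin{remark}
Quasisimple groups, whose codegrees are studied in \cite{MMR}, are not always determined by their sets of codegrees. For odd $q$, the centre of $\Spin_8^+(q)$ is a Klein four-group, so every irreducible character has a central involution in its kernel. Triality permutes the three central involutions transitively. Hence $\cod(\Spin_8^+(q))=\cod(\Omega_8^+(q))$.

Theorem~\ref{C} does give the following. If $H$ is quasisimple, $\cod(G)\subseteq\cod(H)$, and $H/Z(H)$ is a composition factor of $G$, then $G$ is a perfect central extension of $H/Z(H)$.
\end{remark}

\end{document}
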